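\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\htop}{h_{top}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}

\title[Area-preserving H\'enon maps]{Real Dynamics of Area-Preserving H\'enon Maps:
Fixed Point Indices and the Boundary of Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\label{intro}
This paper determines which of the polynomial diffeomorphisms
\begin{equation}
\label{henon}
f=f_m\circ\dots\circ f_1,\qquad f_j:(x,y)\mapsto (y,\,p_j(y)-\delta_j x),
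\qquad \delta_1\cdots\delta_m=\pm1,
\end{equation}
of $\R^2$ have topological entropy zero. Here the $\delta_j$ are real, $p_j$ is a
real polynomial of degree $d_j\geq 2$, and $d=d_1\cdots d_m$ is the degree of $f$.
By Friedland and Milnor \cite{FM}, an area-preserving polynomial automorphism of
$\R^2$ is conjugate either to an affine or elementary map, whose entropy vanishes,
or to a map \eqref{henon}. We write $K\subset\R^2$ for the compact set of points
whose full orbits are bounded, and $\htop(f)$ for the entropy of $f|_K$.

The entropy lies between $0$ and $\log d$, and the upper extreme was analyzed in
\cite{BS}. The problem at the lower extreme is to describe the maps of entropy zero
and the boundary of the set that they form in parameter space; see the introduction
to \cite{CPT}, and \cite[\S3.2]{X} for the questions raised there about the
dissipative quadratic family. Crovisier, Pujals and Tresser \cite{CPT} proved that
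a mildly dissipative map of the disk lying on this boundary is infinitely
renormalizable. Their theory applies to quadratic H\'enon maps whose Jacobian has
modulus less than $1/4$. For the quadratic map with Jacobian $1$, Devaney \cite{De}
and Brown \cite{Br} used its reversing symmetry to show that there is a horseshoe as
soon as there are two fixed points. A general map \eqref{henon} has no such symmetry,
and its fixed points may be very degenerate. We solve the problem for all
area-preserving maps, in every degree and with either orientation.

\begin{thm}
\label{main}
The following are equivalent for a map \eqref{henon}.
\begin{enumerate}
\item $\htop(f)=0$.
\item No fixed point of $f^2$ has positive index.
\item Every non-wandering point of $f^2$ is fixed by $f^2$.
\item $K$ is at most countable.
\end{enumerate}
When they hold and $d$ is even, all fixed points of $f^2$ have index $0$. When they
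hold and $d$ is odd, one has index $-1$ and the others have index $0$.
\end{thm}

Thus a single cycle of period at least three forces positive entropy. So does a
single cycle with non-real eigenvalues, with no twist or non-resonance assumption.
So do two hyperbolic periodic points, or just one if $d$ is even. The theorem also
shows that the transition to positive entropy involves no period doubling cascade.

\begin{thm}
\label{boundary}
Fix $d_1,\dots,d_m$. The maps \eqref{henon} of entropy zero form a closed
semialgebraic subset of the space of all such maps. For each $f$ in its boundary,
all periods are $1$ or $2$, and $f^2$ has a fixed point with eigenvalue $1$. For
maps with algebraic coefficients, it is decidable whether the entropy is positive.
\end{thm}

When there is only one factor, the criterion can be read from the graph of a
polynomial in one variable.

\begin{cor}
\label{single}
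Let $p$ be a real polynomial of degree at least two, and let $P=p/2$.
\begin{enumerate}
\item The map $(x,y)\mapsto(y,p(y)-x)$ has positive entropy if and only if there
are $a<b$ with $P(P(a))>a$ and $P(P(b))<b$.
\item The map $(x,y)\mapsto(y,p(y)+x)$ has positive entropy if and only if $p$
changes sign at least twice.
\end{enumerate}
\end{cor}

Theorem \ref{main} is false for smooth maps. A Hamiltonian flow can have an island
bounded by a saddle connection, and by Franks and Handel \cite{FH} such flows are
the model for smooth area-preserving maps of the sphere with entropy zero. The heart
of our proof is that a polynomial map of entropy zero has no islands. A theorem of
Le Calvez and Tal \cite{LT}, applied after a modification of $f$ near infinity,
leaves only finitely many recurrent points on the boundary of an island. An area
argument of Mather \cite{Ma} then forces that boundary to contain a connection.
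Finally we pass to $\C^2$, where connections are ruled out by Liouville's theorem.
This last step is due to Ushiki \cite{Us} for hyperbolic points, and we carry it
out for parabolic points of arbitrary degeneracy.


\section{Background}
\label{background}
We take the following facts from \cite{FM}. Let $K^\pm_\C\subset\C^2$ be the sets of
points with bounded forward/backward orbits. These sets are closed, their
intersection is compact, and a forward or backward orbit that is unbounded tends to
infinity. Every iterate of $f$ has finitely many fixed points in $\C^2$. We put
$K^\pm=K^\pm_\C\cap\R^2$, so that $K=K^+\cap K^-$. Interiors and boundaries of real
sets are taken in $\R^2$.

A point $z$ is called \emph{recurrent} if it belongs to both of its limit sets
$\alpha(z)$ and $\omega(z)$. The \emph{index} $\ind(g,p)$ of an isolated fixed point
is the local degree of $\id-g$ at $p$. An \emph{even iterate} of $f$ is a map
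$f^{2n}$ with $n\geq1$. It has Jacobian $1$.

\begin{lem}
\label{basic}
The sets $K^\pm-K$ have area zero. The inside of a Jordan curve contained in $K$ is
contained in $K$. Every component of $\inter K$ is simply connected and periodic.
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of points whose forward orbits stay in a given closed disk.
The sets $f^n(\Lambda)$ decrease and have equal area, and their intersection lies in
$K$. Hence $\Lambda-K$ has area zero, and so does $K^+-K$. The same reasoning
applies to $K^-$. If a Jordan curve lies in $K$, then all its iterates lie in one
round disk, and so do their insides. This gives the second assertion and the simple
connectivity. Periodicity holds because $f$ permutes the components of $\inter K$,
preserving their areas, and the total area is finite.
\end{proof}

\begin{lem}
\label{total}
If $g$ is an even iterate of $f$, then the indices of the fixed points of $g$ add up
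to $0$ when $d$ is even and to $-1$ when $d$ is odd.
\end{lem}

\begin{proof}
Fixed points of $g=f^{2n}$ correspond to $2nm$-periodic solutions of
$x_{j+1}=p_j(x_j)-\delta_jx_{j-1}$, the coefficients being extended periodically.
Replace each $\delta_j$ by $t\delta_j$, where $0\leq t\leq1$. The equation at an
index where $|x_j|$ is largest bounds all periodic solutions independently of $t$.
So the degree of $\id-g$ on a large circle may be computed at $t=0$. There $g$ has
the form $(x,y)\mapsto(Q_1(y),Q(y))$, where $Q$ is the $2n$-th iterate of
$p_m\circ\dots\circ p_1$. The degree in question is that of the map $y\mapsto y-Q(y)$
of $\R$. It is $0$ if $d$ is even. If $d$ is odd, then $Q$ has odd degree and
positive leading coefficient, and we get $-1$.
\end{proof}

If $p$ is a fixed point of $g$, then as $z\to p$,
$$
g^n(z)-z=\bigl(I+Dg(p)+\dots+Dg(p)^{n-1}+o(1)\bigr)(g(z)-z).
$$
From this observation of Shub and Sullivan \cite{SS} it follows that
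\begin{equation}
\label{ss}
\ind(g^n,p)=\ind(g,p)\quad\text{if the eigenvalues of $Dg(p)$ are positive.}
\end{equation}
We also recall the classical formula for the index of a gradient. Suppose that a
real analytic function $S$ has an isolated critical point at $0\in\R^2$, and that
$\{S=S(0)\}$ has $2k$ half-branches there. Then $\nabla S$ has index $1-k$. In
particular, the index is positive only at a strict extremum.

Three further results will be quoted. The first is a form of Brouwer's lemma.

\begin{thm}[{Franks \cite[Proposition 1.3]{Fr}}]
\label{franks}
Let $g$ be an orientation preserving homeomorphism of $\R^2$ with isolated fixed
points. If some open disk $D$ satisfies $g(D)\cap D=\emptyset$ and
$g^n(D)\cap D\neq\emptyset$ for some $n>1$, then $g$ has a fixed point of positive
index.
\end{thm}

For a homeomorphism $g$, there is a \emph{Birkhoff connection} from $z$ to $z'$ if
every neighborhood of $z'$ meets some positive iterate of every neighborhood of $z$.
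Two points are in the same \emph{Birkhoff class} if they belong to a common finite
cycle of such connections.

\begin{thm}[{Le Calvez and Tal \cite[Proposition H]{LT}}]
\label{lct}
Let $g$ be an orientation preserving homeomorphism of the sphere with entropy zero,
and let $\mathcal B$ be a Birkhoff class containing at least three fixed points. Then
there is $q\geq1$ such that $g^q$ fixes every recurrent point in $\mathcal B$.
\end{thm}

The statement in \cite{LT} assumes only that there is no topological horseshoe. Its
other alternative, that $g$ is an irrational pseudo-rotation, is excluded here by
the third fixed point.

Finally, call a fixed point \emph{parabolic} if both eigenvalues equal $1$. Place it
at the origin, in coordinates where the linear part is triangular. An
area-preserving germ $(x,y)\mapsto(X,Y)$ is then given by a generating function
$xY+S(x,Y)$, in the sense that $X-x=S_Y$ and $Y-y=-S_x$.

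\begin{thm}[Sim\'o \cite{Si}]
\label{simo}
A parabolic fixed point of a real analytic area-preserving map is Lyapunov stable if
$S$ has a strict extremum there.
\end{thm}

\begin{cor}
\label{center}
Let $p\in\partial K$ be a fixed point, with positive eigenvalues, of an even iterate
$g$. Then $\ind(g,p)\leq0$.
\end{cor}

\begin{proof}
If $p$ is a saddle, the index is $-1$. Otherwise $p$ is parabolic, and its index is
that of $\nabla S$. Were it positive, $p$ would be stable and hence interior to
$K^+$. Since $K$ is closed, Lemma \ref{basic} would make $p$ interior to $K$.
\end{proof}


\section{A trapping region}
\label{trapping}
In this section we limit the recurrence that can occur on $\partial K$.

\begin{thm}
\label{recurrence}
If $\htop(f)=0$, then there is an even iterate $G$ of $f$ such that every recurrent
point of $G$ in $\partial K$ is a fixed point with positive eigenvalues and
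non-positive index.
\end{thm}

We will see that $\partial K$ lies in the Birkhoff class of the point at infinity.
That class need not contain any other fixed point, so we first create two of them
inside a trapping region.

For $R$ large, each $f_j$ maps $V=\{|y|\geq\max(|x|,R)\}$ into its interior and at
least doubles $|y|$ there. The set $V$ has two components, so $f^2$ maps one of them,
say $T$, into its own interior. Let $g$ be any even iterate of $f$. Then $T$ is a
closed topological half-plane disjoint from $K$, and $g^n\to\infty$ uniformly on $T$.
By the Schoenflies theorem, the region between the disjoint properly embedded lines
$\partial T$ and $g(\partial T)$ is a strip. Since $g$ preserves orientation, this
strip and its iterates provide topological coordinates $(s,t)\in[0,\infty)\times\R$
on $T$ in which $g(s,t)=(s+1,t)$.

In these coordinates let $a_1=(3,0)$, $a_2=(3,5)$, and
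$$
\chi(s,t)=\min\left\{1,\ \tfrac12\operatorname{dist}\bigl((s,t),\{a_1,a_2\}\bigr)\right\}.
$$
Define $\tilde g(s,t)=(s+\chi(s,t),t)$ on $T$, and $\tilde g=g$ elsewhere. The
function $\chi$ is $\frac12$-Lipschitz and equals $1$ outside a compact subset of
$\inter T$. So $\tilde g$ is an orientation preserving homeomorphism, which we extend
to the sphere $\R^2\cup\{\infty\}$. It fixes $a_1$, $a_2$ and $\infty$.

\begin{lem}
\label{modified}
The entropy of $\tilde g$ equals that of $g|_K$. The points whose $\tilde g$-orbits
tend to $\infty$ in both directions are dense in $\R^2-\inter K$.
\end{lem}

\begin{proof}
The set $T$ is closed and forward invariant, and $s$ strictly increases along every
orbit in $T$ except $a_1$ and $a_2$. So the recurrent points of $\tilde g$ lie in
$K\cup\{a_1,a_2,\infty\}$. The first assertion follows from the variational
principle.

Let $E$ be the union of $K^+-K$, $K^--K$ and the rays $\{t=0\}$, $\{t=5\}$ in $T$. By
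Lemma \ref{basic}, $E$ is meager, and so is the union of its iterates under
$\tilde g$. Let $z\notin K$ be a point whose $\tilde g$-orbit avoids $E$. If the orbit
never meets $T$, it is a $g$-orbit outside $K^+\cup K^-$. If it does meet $T$, then
$\chi$ is bounded below along it. Hence $s\to\infty$ in forward time, while in
backward time the orbit leaves $T$ and continues as a $g$-orbit outside $K^-$. In
both cases the orbit tends to $\infty$ in both directions. Such points $z$ are dense
in $\R^2-K$, whose closure is $\R^2-\inter K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recurrence}]
Take $g=f^2$. By Lemma \ref{modified}, every point of $\R^2-\inter K$ has Birkhoff
connections to and from $\infty$ for $\tilde g$. So a single class contains
$\partial K$, $a_1$, $a_2$ and $\infty$. By Theorem \ref{lct}, the recurrent points
in $\partial K$ are all fixed by one iterate $g^q$. In particular, they are finite in
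number. We replace $g$ by $g^q$ and form $\tilde g$ anew.

Suppose that at one of these points $p$, the derivative $Dg(p)$ is conjugate to an
irrational rotation. Blow up $p$ to its circle of directions, and fill in this circle
with a disk on which we let the map act by the same rotation. This turns $\tilde g$
into a homeomorphism $\hat g$ of a new sphere, still of entropy zero by the
variational principle. Orbits that tend to $\infty$ in both directions accumulate at
$p$, and therefore at some point of the circle. That point is recurrent and not
periodic, and it lies in the same Birkhoff class of $\hat g$ as $a_1$, $a_2$ and
$\infty$. This contradicts Theorem \ref{lct}.

The eigenvalues at each of our finitely many points are therefore real or roots of
unity. They become positive for a suitable iterate $G$ of $g$, and Corollary
\ref{center} gives the assertion about indices.
\end{proof}


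\section{Behavior near a parabolic point}
\label{local}
Here we show that the fixed points in Theorem \ref{recurrence} behave like saddles,
in $\C^2$ as well as in $\R^2$. No assumption is made about entropy.

\begin{thm}
\label{branches}
Let $G$ be an even iterate of $f$, and $p$ a fixed point of $G$ with positive
eigenvalues and non-positive index.
\begin{enumerate}
\item Some neighborhood of $p$ in $\R^2$ contains no full orbit other than $p$.
\item The real points $z\neq p$ with $G^n(z)\to p$ form finitely many \emph{stable
branches}. Each is the image of a continuous injection $\gamma:\R\to\R^2$ with
$G(\gamma(t))=\gamma(t+1)$.
\item Each stable branch lies in the image of a non-constant holomorphic map
$\psi:\C\to\C^2$ with $\psi(\C)\subset K^+_\C$.
\end{enumerate}
The same holds for $G^{-1}$, with \emph{unstable branches} and $K^-_\C$.
\end{thm}

For a saddle this is the stable manifold theorem together with Poincar\'e's
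parametrization of the stable manifold by $\C$. So for the rest of the section we
assume that $p=0$ is parabolic. Comparison with a formal flow is the method of
\cite{DRR}, and the construction of holomorphic invariant curves by a contraction
follows Hakim \cite{Ha}; see also \cite{LRRS}. We give a direct proof because we need
to capture every real orbit that stays near $p$.

\begin{lem}
\label{flow}
There is a real polynomial $H$, with $H(0)=0$ and an isolated complex critical point
at $0$, that has the following property. For every $N$ there are real analytic local
coordinates in which
\begin{equation}
\label{approx}
G(z)=\varphi^1(z)+O(|z|^N).
\end{equation}
Here $\varphi^t$ is the flow of a real analytic vector field
$\xi=\theta\cdot(H_y\partial_x-H_x\partial_y)$ with $\theta(0)=1$ and nilpotent linear
part. The curve $\{H=0\}$ has at least one real half-branch at $0$.
\end{lem}

\begin{proof}
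Being unipotent, $G$ is the time one map of a formal vector field $\hat\xi$ with
nilpotent linear part. The Taylor coefficients of the Jacobian of $\exp(t\hat\xi)$
are polynomials in $t$, and this Jacobian equals $1$ for integer $t$. So it equals
$1$ for all $t$, and $\hat\xi$ has a formal Hamiltonian $\hat H$ with $\hat H(0)=0$.
The components of $G-\id$ belong to the ideal $(\hat H_x,\hat H_y)$. As $0$ is an
isolated fixed point in $\C^2$, this ideal has finite codimension $\mu$. By finite
determinacy \cite{To}, a real formal change of coordinates tangent to the identity
turns $\hat H$ into a polynomial $H$. It turns $\hat\xi$ into a unit times the
Hamiltonian field of $H$. Truncating the change of coordinates and the unit gives
\eqref{approx}.

The ideal $(H_x,H_y)$ contains all germs of order $\mu$, so
\begin{equation}
\label{loj}
|\nabla H(z)|\geq c|z|^\mu
\end{equation}
near $0$. Moreover $\varphi^1(z)-z=M(z)\xi(z)$, where $M(z)=\int_0^1D\varphi^t(z)\,dt$
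and $M(0)$ is unipotent. Taking $N>\mu$, we see that $\ind(G,0)$ is the index of
$\nabla H$. Since it is not positive, there is a real half-branch.
\end{proof}

All exponents introduced below depend only on $H$. We fix $N$ large in terms of them,
and then work in a sufficiently small neighborhood of $0$. The letters $c$ and $C$
denote positive constants, which may depend on $N$.

We first set up coordinates along each real half-branch. After a rotation, the
$y$-axis is not tangent to $\{H=0\}$. Let $\nu$ be the order of $H$. For a suitable
integer $e$ and either sign, the substitution $x=\pm u^e$ gives
$$
H=(\text{unit})\cdot\prod_{i=1}^\nu(y-y_i(u)),
$$
where the $y_i(u)=O(u^e)$ are distinct convergent series. The real half-branches
correspond to the real series $y_i$, with $u>0$. Let $l_0$ exceed the orders of all
the differences $y_i-y_j$. Fix a real $y_i$ and put $v=y-y_i(u)$. For complex
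$(u,v)$ with $|v|<|u|^{l_0}$, we have
$$
H=c_0u^\kappa v\,(1+O(u)),\qquad H_y=c_0u^\kappa(1+O(u)),
$$
for some integer $\kappa$ and real $c_0\neq0$. So we may use $\eta=H$ as a coordinate
in place of $v$. For $l>l_0+\kappa$, this defines a holomorphic map
$$
\Psi(u,\eta)=(\pm u^e,y(u,\eta)),\qquad 0<|u|<\epsilon,\quad |\eta|<|u|^l,
$$
with $H\circ\Psi=\eta$. We use the same $l$ for all half-branches.

In these coordinates $\xi$ reads $\dot\eta=0$, $\dot u=-au^{r+1}(1+O(u))$, where
$a\neq0$ is real and $r=\kappa-e\geq0$. In fact $r\geq1$, since otherwise the tangent
to the half-branch would be an eigenvector of $D\xi(0)$ with non-zero eigenvalue. By
\eqref{approx}, if $|\eta|\leq|u|^{l+1}$, then $G(\Psi(u,\eta))=\Psi(u',\eta')$, where
\begin{equation}
\label{ueta}
u'=u-au^{r+1}+O(u^{r+2}),\qquad \eta'=\eta+O(u^{N}).
\end{equation}
For $G^{-1}$ the sign of $a$ is reversed.

Let $\|z\|=\max(|x|,|y|/C_0)$, where $C_0$ is so large that $|y_i|\leq C_0|x|/2$ for
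all $i$. For a large integer $L$, consider the real set
$$
Z=\{z\neq0:\ |H(z)|\leq\|z\|^L\}.
$$
If $z\in Z$ is small, then $|y-y_i|\leq C\|z\|^{L/\nu}$ for some $i$. Hence
$\|z\|=|x|=u^e$ with $u>0$, and $|y-y_i(u)|<u^{l_0}$. Only one $i$ can satisfy this
inequality, so $y_i$ is real. Thus $Z$ is a disjoint union of \emph{horns}, one
around each real half-branch, and \eqref{ueta} is valid on each. In particular, an
orbit that stays in $Z$ stays in one horn. Call a horn \emph{incoming} if $a>0$ and
\emph{outgoing} if $a<0$. By \eqref{ueta}, there are $c_1>0$ and $\tau\geq2$ such
that on incoming horns
\begin{equation}
\label{inout}
\|G(z)\|\leq\|z\|-c_1\|z\|^\tau,\qquad \|G^{-1}(z)\|\geq\|z\|+c_1\|z\|^\tau .
\end{equation}
On outgoing horns, $G$ and $G^{-1}$ exchange roles.

\begin{lem}
\label{smallH}
Let $\rho$ be small. If a real forward orbit $(z_k)_{k\geq0}$ satisfies
$\|z_k\|\leq\rho$ for all $k$, then $|H(z_0)|\leq\rho^{L+1}$.
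\end{lem}

\begin{proof}
Suppose that $\eta=H(z_0)$ satisfies $|\eta|>\rho^{L+1}$. Let $A=(L+1)\mu+1$. We may
assume $N\geq3A+3$. At any point near $0$ where $|H|\geq|\eta|/2$, we have
$|z|\geq c\rho^{L+1}$, and hence $|\nabla H|\geq\rho^A$ by \eqref{loj}.

Since $\varphi^1$ preserves $H$, we have $|H(z_k)-\eta|\leq C\rho^{N-A-1}$ for
$k\leq\rho^{-A-1}$. Following the gradient line through $z_k$, we find a point
$\zeta_k$ with $H(\zeta_k)=\eta$ and
$|\zeta_k-z_k|\leq C\rho^{N-2A-1}\leq C\rho^{A+2}$. It follows that
$$
|\zeta_{k+1}-\varphi^1(\zeta_k)|\leq C\rho^{A+2}.
$$
Within distance $c\rho^A$ of $\varphi^1(\zeta_k)$, the gradient of $H$ changes by only
a small fraction of its length, so $\{H=\eta\}$ is a single nearly straight arc there.
The flow moves along it with speed at least $\rho^A/2$. Therefore
$\zeta_{k+1}=\varphi^{t_k}(\zeta_k)$ with $|t_k-1|\leq\frac12$.

So the trajectory of $\zeta_0$ remains within distance $C\rho$ of $0$ for a time at
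least $c\rho^{-A-1}$, during which it covers a length at least $c/\rho$. By Crofton's
formula, the length of $\{H=\eta\}$ in the unit disk is bounded in terms of $\deg H$.
Hence the trajectory is closed. It must surround a zero of $\xi$, which can only be
$0$. But then it crosses a real half-branch of $\{H=0\}$, although $\eta\neq0$.
\end{proof}

\begin{lem}
\label{inhorn}
A real forward orbit $(z_k)_{k\geq0}$, other than $0$, that stays in a small
neighborhood of $0$ lies in a single incoming horn. The norms $\|z_k\|$ decrease
strictly to $0$.
\end{lem}

\begin{proof}
Let $\rho_k=\sup_{j\geq k}\|z_j\|$. Call $k$ \emph{good} if
$\|z_k\|+c_1\|z_k\|^\tau>\rho_k$. There are arbitrarily large good indices, because
any $k\geq k_0$ for which $\|z_k\|$ is close enough to $\rho_{k_0}$ is good.

If $k$ is good, then $\rho_k\leq2\|z_k\|$, and Lemma \ref{smallH} shows that
$z_k\in Z$. Its horn is not outgoing, since that would give $\|z_{k+1}\|>\rho_k$. So
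it is incoming. If $k\geq1$, then \eqref{inout} gives $\|z_{k-1}\|>\rho_k$. Hence
$\|z_{k-1}\|=\rho_{k-1}$, and $k-1$ is good too. Thus all indices are good, and the
lemma follows from \eqref{inout}.
\end{proof}

Now fix an incoming horn. Put $w=1/(rau^r)$, and let $u(w)$ be the inverse on
$|\arg w|<\pi$ that is positive for $w>0$. Let $b=l+2$. For $|w|$ large and
$|\eta|\leq|w|^{-b}$, equations \eqref{ueta} become
\begin{equation}
\label{weta}
w'=w+1+\alpha(w,\eta),\qquad \eta'=\eta+\beta(w,\eta),
\end{equation}
with $\alpha$ and $\beta$ holomorphic, $\alpha=O(|w|^{-1/r})$ and
$\beta=O(|w|^{-2b-4})$. We take $L$ so large that $|\eta|\leq|w|^{-b-3}$ on the horn.

\begin{lem}
\label{graph}
Let $R$ be large and $\re w_0>R$. There is exactly one $\eta_0=\sigma(w_0)$ for which
the orbit $(w_k,\eta_k)$ of \eqref{weta} satisfies $|\eta_k|\leq|w_0+k|^{-b-2}$ for all
$k\geq0$. The function $\sigma$ is holomorphic, it is real on the real axis, and its
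graph is forward invariant.
\end{lem}

\begin{proof}
For $\re w>R$ and $|\eta|\leq|w|^{-b-1}$, Cauchy's estimates give
$$
|\alpha_w|\leq C|w|^{-1-1/r},\qquad|\alpha_\eta|\leq C|w|^{b},\qquad
|\beta_w|+|\beta_\eta|\leq C|w|^{-b-4}.
$$
Let $B$ be the closed unit ball in the space of sequences $(\eta_k)$ with norm
$\sup_k|w_0+k|^{b+2}|\eta_k|$. Given a sequence in $B$, define $w_k$ by the first
equation in \eqref{weta}. Then $|w_k-w_0-k|\leq k/4$, so $\re w_k>R$ and $|w_k|$ is
comparable to $|w_0+k|$. Put
$$
(\mathcal T\eta)_k=-\sum_{j\geq k}\beta(w_j,\eta_j)=O(|w_0+k|^{-2b-3}).
$$
Then $\mathcal T(B)\subset B$, and the orbits that we want are the fixed points of
$\mathcal T$.

Take two sequences in $B$ at distance $\delta$, and let $\Delta_k$ be the distance
between the corresponding values of $w_k$. Then $\Delta_0=0$ and
$$
\Delta_{k+1}\leq(1+C|w_0+k|^{-1-1/r})\Delta_k+C\delta|w_0+k|^{-2},
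$$
so $\Delta_k\leq C\delta$ for all $k$. The $k$-th terms of the two images therefore
differ by at most $C\delta|w_0+k|^{-b-3}$. So $\mathcal T$ has Lipschitz constant at
most $C/R$ and is a contraction. Its fixed point is a uniform limit of the iterates
$\mathcal T^n(0)$, whose terms are holomorphic in $w_0$ and real for real $w_0$.
Finally, the fixed point satisfies $\eta_k=O(|w_0+k|^{-2b-3})$. Hence the shifted
orbit obeys the bound required at $w_1$, and $\eta_1=\sigma(w_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branches}]
Lemma \ref{inhorn} applies to both $G$ and $G^{-1}$. Along a full orbit near $0$,
other than $0$ itself, the norm would be both strictly decreasing and strictly
increasing. This proves (1).

For each incoming horn, let
$$
\psi_0(w)=\Psi(u(w),\sigma(w)),\qquad F(w)=w+1+\alpha(w,\sigma(w)).
$$
Then $G\circ\psi_0=\psi_0\circ F$, and every point in the image of $\psi_0$ converges
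to $0$ under $G$. The real arc $\gamma_0=\psi_0((2R,\infty))$ is a graph over the
$x$-axis. It is mapped injectively into itself by $G$, which moves each of its points
toward $0$. So $\bigcup_nG^{-n}(\gamma_0)$ is a branch as described in (2). By Lemmas
\ref{inhorn} and \ref{graph}, every real orbit that converges to $0$, other than $0$,
eventually lies on one of the arcs $\gamma_0$. This proves (2).

On $\Pi=\{\re w>2R\}$, Cauchy's estimate gives
$|F'(w)-1|\leq C(\re w)^{-1-1/r}<\frac12$. So $F$ maps $\Pi$ injectively into itself.
For fixed $w$, the derivatives $(F^n)'(w)$ are bounded, while $\re F^n(w)\to\infty$.
Take copies $\Pi_0,\Pi_1,\dots$ of $\Pi$ and embed each in the next by $F$. Their
union $\Pi_\infty$ is a simply connected, non-compact Riemann surface. At $w\in\Pi_0$,
the Poincar\'e metric of $\Pi_n$ has density
$$
\frac{|(F^n)'(w)|}{\re F^n(w)-2R}\longrightarrow0 .
$$
So $\Pi_\infty$ is not a disk, and hence it is isomorphic to $\C$. The maps
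$G^{-n}\circ\psi_0:\Pi_n\to K^+_\C$ fit together to give the map $\psi$ in (3).
\end{proof}


\section{Points with bounded orbits}
\label{bounded}
Our aim in this section is the following.

\begin{thm}
\label{noislands}
If $\htop(f)=0$, then $K$ has empty interior.
\end{thm}

We need three preliminary facts. In each, $G$ is an even iterate of $f$, and branches
belong to fixed points of the kind considered in Theorem \ref{branches}. The first
fact extends Ushiki's theorem \cite{Us} to such points.

\begin{prop}
\label{noconnection}
A stable branch and an unstable branch have at most countably many points in common.
\end{prop}

\begin{proof}
Let $\psi^+:\C\to K^+_\C$ and $\psi^-:\C\to K^-_\C$ be the maps that Theorem
\ref{branches} attaches to the two branches. If the intersection is uncountable, then
there is a convergent sequence of pairs $(t^+,t^-)$ with $\psi^+(t^+)=\psi^-(t^-)$, for
which these common values are distinct. At the limit, $\psi^+$ and $\psi^-$
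parametrize irreducible germs of curves whose intersection is not isolated. So the
two germs coincide.

Consider the set of all irreducible germs of analytic curves at points of $\C^2$.
With local normalizations as charts, each of its components is a Riemann surface.
(This is Weierstrass's analytic configuration. It is Hausdorff by the identity
theorem.) The map $\iota$ sending a germ to its base point is holomorphic, and every
non-constant holomorphic map $\C\to\C^2$ lifts through $\iota$. By the previous
paragraph, $\psi^+$ and $\psi^-$ lift to the same component $\Sigma$.

A non-constant holomorphic map $\C\to\Sigma$ has dense image. Indeed, the universal
cover of $\Sigma$ must be the plane or the sphere, and Liouville's theorem applies to
the lift. As $K^\pm_\C$ are closed, we conclude that
$\iota(\Sigma)\subset K^+_\C\cap K^-_\C$. Then $\psi^+$ is bounded, hence constant,
which is a contradiction.
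\end{proof}

The second fact is Mather's \cite{Ma}. We include the argument to make clear that it
does not require hyperbolicity.

\begin{lem}
\label{mather}
If a compact, connected, $G$-invariant set $X\subset\R^2$ meets a branch, then it
contains that branch.
\end{lem}

\begin{proof}
Say that the branch is stable and meets $X$ at $z$. It suffices to show that $X$
contains the arc of the branch from $z$ to $G(z)$. If not, this arc contains an open
subarc $J$ that is disjoint from $X$ and has both endpoints in $X$. The arcs
$J_n=G^n(J)$, $n\geq0$, are pairwise disjoint and uniformly bounded.

Let $W$ be the component of the complement of $X$ in the sphere that contains $J$. It
is simply connected, so the crosscut $J$ divides it into two components $D$ and $D'$,
each having $J$ in its boundary. Label them so that $\Area D\leq\Area D'\leq\infty$.
Then $D$ is bounded. The sets $D_n=G^n(D)$ have equal areas, and they are uniformly
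bounded because $\partial D_n\subset X\cup J_n$. So $D_n$ meets $D$ for some $n\geq1$.
Then $G^n(W)=W$, and $D_n$ and $D_n'=G^n(D')$ are the two sides of $J_n$ in $W$.

Suppose $J\subset D_n'$. Then $D_n$ misses $J$, so $D_n\subset D$. But $D_n'$ also
meets $D$, which gives $\Area D_n<\Area D$. This is impossible, so $J\subset D_n$. In
the same way, $J_n\subset D$. Now $D'$ misses $J_n$ and meets $D_n$, so
$D'\subset D_n$. Since $D_n$ also meets $D$, we get $\Area D_n>\Area D'\geq\Area D$, a
contradiction.
\end{proof}

\begin{lem}
\label{heteroclinic}
Let $X\subset\R^2$ be infinite, compact and $G$-invariant. Suppose that every
recurrent point in $X$ is a fixed point with positive eigenvalues and non-positive
index. Then some point of $X$ lies on both a stable and an unstable branch.
\end{lem}

\begin{proof}
Let $E$ be the finite set of fixed points in $X$. By Theorem \ref{branches}, $E$ has
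an open neighborhood $O$ that contains no other full orbit. So every compact invariant
subset of $X$ that is not contained in $E$ meets the compact set $X-O$. By Zorn's
lemma there is a minimal such subset $Y$. Choose $z\in Y-E$.

If $\omega(z)\not\subset E$, then $\omega(z)=Y$, and $G|_Y$ is topologically
transitive. By Baire's theorem, some $z'\in Y$ then has $\alpha(z')=\omega(z')=Y$. This
point is recurrent and not fixed, contrary to hypothesis. So $\omega(z)\subset E$. A
limit set that consists of finitely many fixed points is a single point, and
therefore $z$ lies on a stable branch. The same reasoning applies to $\alpha(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noislands}]
Suppose that $U$ is a component of $\inter K$. Take $G$ from Theorem
\ref{recurrence}. By \eqref{ss}, the conclusion of that theorem also holds for the
iterates of $G$. So by Lemma \ref{basic} we may assume $G(U)=U$. Since $U$ is bounded
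and simply connected, $X=\partial U$ is an infinite, compact, connected, invariant
subset of $\partial K$.

By Lemma \ref{heteroclinic}, there is a point $z\in X$ that lies on a stable branch
$\gamma^s$ and on an unstable branch $\gamma^u$. By Lemma \ref{mather}, both branches
are contained in $X$. Each contains an arc from $z$ to $G(z)$, and these two arcs are
different by Proposition \ref{noconnection}. So their union contains a Jordan curve
$\Gamma$, which necessarily includes points of $\gamma^s$.

By Lemma \ref{basic}, the inside of $\Gamma$ lies in $\inter K$. Since
$\Gamma\subset\partial K$, the inside is an entire component of $\inter K$, and so it
is periodic. Hence some iterate of $G$ preserves $\Gamma$. It follows that $\Gamma$
contains the fixed point to which orbits in $\gamma^s$ converge. But
$\Gamma\subset\gamma^s\cup\gamma^u$, and branches contain no fixed points. This
contradiction proves the theorem.
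\end{proof}


\section{Maps of entropy zero}
\label{zero}
It remains to count indices.

\begin{proof}[Proof of Theorem \ref{main}]
Write $g=f^2$. Assume (1), and let $G=g^n$ be given by Theorem \ref{recurrence}. By
Theorem \ref{noislands} we have $K=\partial K$. So \emph{every} fixed point of $G$ has
positive eigenvalues and non-positive index.

Let $p$ be a fixed point of $g$. If the eigenvalues of $Dg(p)$ are positive, then
$\ind(g,p)=\ind(G,p)\leq0$ by \eqref{ss}. Otherwise
$\det(I-Dg(p))=2-\operatorname{tr}Dg(p)>0$, and $\ind(g,p)=1>\ind(G,p)$. The remaining
fixed points of $G$ have non-positive index. So if the second case ever occurred, the
sum of the indices would be strictly smaller for $G$ than for $g$. This is excluded
by Lemma \ref{total}, and (2) follows.

Next, (2) implies (3) by Theorem \ref{franks}, applied to a small disk about a
non-wandering point that is not fixed. Each of (3) and (4) implies that every ergodic
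measure on $K$ is carried by a cycle, and hence implies (1).

Finally, assume (1), and therefore (3). Then under $G$, each point of $K$ converges in
both directions to fixed points. By Theorem \ref{branches} it is either fixed or lies
in the intersection of a stable and an unstable branch, of which there are finitely
many. Proposition \ref{noconnection} now gives (4). The last assertions of the theorem
follow from (2) and Lemma \ref{total}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
By Theorem \ref{main}, the entropy is positive exactly when there is a round circle
on which $\id-f^2$ does not vanish and has positive winding number. This is an open
condition on $f$. After a rational parametrization of the circle, the winding number
is given by the Cauchy index of a rational function of bounded degree. By Sturm's
algorithm, it is a semialgebraic function of the coefficients of $f$ and of the center
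and radius of the circle. The Tarski--Seidenberg theorem then shows that the condition
is semialgebraic in $f$, and that it is decidable for algebraic coefficients.

A map in the boundary has entropy zero, so its periods are $1$ or $2$. Suppose that no
fixed point of $f^2$ has eigenvalue $1$. Fixed points remain bounded under small
changes of the coefficients. So by the implicit function theorem, all nearby maps have
the same number of them, with the same indices. These maps satisfy (2), and $f$ is not
in the boundary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
For a zero $a$ of a non-zero real polynomial $Q$, let $\epsilon(Q,a)$ be $1$ if $Q$
passes from negative to positive at $a$, let it be $-1$ if $Q$ passes from positive to
negative, and let it be $0$ otherwise.

For the first map, use the coordinates $(s,y)$ with $s=x-P(y)$. Then
$$
(\id-f^2)(x,y)=2\bigl(s,\ y-P(P(y)-s)\bigr).
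$$
The zeros of this field are the points $(s,y)=(0,a)$, where $a$ is a zero of
$Q(y)=y-P(P(y))$. The index at such a point is $\epsilon(Q,a)$. So there is a point of
positive index exactly when $Q$ is negative somewhere to the left of a point where it
is positive.

For the second map,
$$
(f^2-\id)(x,y)=\bigl(p(y),\ p(x+p(y))\bigr).
$$
The fixed points are the pairs $(a,b)$ of zeros of $p$, and the index at $(a,b)$ is
$-\epsilon(p,a)\,\epsilon(p,b)$. This is positive for some pair exactly when $p$ changes
sign in both directions, that is, at least twice. In both cases Theorem \ref{main}
completes the proof.
\end{proof}

\end{document}
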